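\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\HBC}{H^{1,1}_{\mathrm{BC}}(X,\mathbb R)}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\title{Closed positive currents on Hermitian manifolds with curvature bounded by a closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjectures of Demailly--P\u aun and Boucksom on the existence of K\"ahler currents, in every dimension, for compact Hermitian manifolds whose bisectional curvature is bounded on one side by a closed semipositive form. The proof smooths currents by a scalar parabolic equation that preserves positivity and produces forms of constant rank.
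\end{abstract}

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n$. A Bott--Chern class $\alpha\in\HBC$ is pseudoeffective if it contains a closed positive current, and big if it contains a K\"ahler current. It is nef if for each $\varepsilon>0$ it has a smooth representative $\geq-\varepsilon\omega$. Nef classes are pseudoeffective.

Siu \cite{Siu84} and Demailly \cite{Dem85} showed that a semipositive line bundle with positive top self-intersection is big. Two transcendental versions of this theorem have been proposed. Demailly and P\u aun conjectured that a nef class with $\int_X\alpha^n>0$ is big \cite[Conjecture~0.8]{DP04}. Boucksom's conjecture \cite{Bou02} replaces these hypotheses by the existence of a closed positive current $T\in\alpha$ whose absolutely continuous part satisfies $\int_XT_{\ac}^n>0$. Both statements were proved by their authors for K\"ahler $X$.

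On a general $X$, regularization loses a small multiple of $\omega$. Since $\omega$ is not closed, Stokes' theorem does not bound the effect of this loss on Monge--Amp\`ere masses. We do not settle the conjectures for arbitrary $X$. We prove them under a curvature condition on $X$, with no restriction on the dimension, the class, or the singularities of the current.

\paragraph{The curvature condition.}
Let $R(\xi,\eta)=R_{p\bar qj\bar k}\xi^p\bar\xi^q\eta^j\bar\eta^k$ be the bisectional curvature of the Chern connection of $\omega$, where $\xi$ occupies the form indices. Our assumption is that there is a smooth \emph{closed} $(1,1)$-form $\gamma\geq0$ such that
\begin{equation}\label{eq:C}
R(\xi,\eta)\geq-\gamma(\xi)\,|\eta|_\omega^2\qquad\text{for all }x\in X,\ \xi,\eta\in T^{1,0}_xX.\tag{C}
\end{equation}
Without closedness this holds on every $X$, and it is the bound that enters Demailly's regularization theorem \cite{Dem94}.

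It is equivalent to ask for an upper bound of the same type (Lemma~\ref{lem:examples}). So \eqref{eq:C} holds for K\"ahler metrics, and for Hermitian metrics of nonnegative or of nonpositive bisectional curvature. It passes to products and to submanifolds. For instance, it holds on every compact submanifold of the product of a compact K\"ahler manifold with a compact homogeneous manifold.

\paragraph{The conjectures of Demailly--P\u aun and Boucksom.}
Under \eqref{eq:C} the conclusion is stronger than conjectured: we obtain a K\"ahler metric, and nefness can be relaxed to pseudoeffectivity.

\begin{theorem}\label{thm:main}
Suppose that $(X,\omega)$ satisfies \eqref{eq:C}. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ admits a K\"ahler metric;
\item[(ii)] $\int_X\alpha_1\cdots\alpha_n\neq0$ for some pseudoeffective classes $\alpha_1,\dots,\alpha_n$;
\item[(iii)] $\int_XT_{\ac}^n>0$ for some closed positive $(1,1)$-current $T$.
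\end{enumerate}
In particular, every nef class with $\int_X\alpha^n>0$ is big, and so is the class of every current as in \textup{(iii)}.
\end{theorem}

Thus a compact complex manifold is K\"ahler exactly when it satisfies (ii) and carries a metric satisfying \eqref{eq:C}. Non-projective Moishezon manifolds satisfy (iii), so the equivalence fails without \eqref{eq:C}.

Earlier work on the two conjectures proceeds by controlling mixed Monge--Amp\`ere masses. Chiose \cite{Chi16} treats threefolds with a semipositive class, as well as metrics with $\ddc\omega=\ddc\omega^2=0$. Nguyen \cite{Ngu16} and Li--Wang--Zhou \cite{LWZ23} treat semipositive classes and classes with a bounded potential, respectively, on pluriclosed manifolds. For integral classes see Popovici \cite{Pop08}. The results closest to ours are those of Guedj--Lu \cite{GL22} and Boucksom--Guedj--Lu \cite{BGL24}. They assume the bounded mass property: $\int_X(\omega+\ddc u)^n$ is bounded over all smooth $\omega$-psh functions $u$. Xia and Zhang \cite{XZ26} recently showed that this property fails on the standard Hopf threefold. That manifold is homogeneous, so \eqref{eq:C} does not imply the bounded mass property.

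Combining our results with the known K\"ahler cases, we also obtain the Morse inequality conjectured in \cite{BDPP13} for differences of nef classes, and the formula conjectured by Ko\l odziej--Tosatti \cite{KT19}.

\begin{corollary}\label{cor:morse}
Suppose that $(X,\omega)$ satisfies \eqref{eq:C}, and let $\alpha,\alpha'$ be nef classes.
\begin{enumerate}
\item[(i)] If $V=\int_X(\alpha^n-n\alpha^{n-1}\alpha')$ is positive, then $\alpha-\alpha'$ is big and $\vol(\alpha-\alpha')\geq V$.
\item[(ii)] $\int_X\alpha^n=\inf_\theta\int_{\{\theta\geq0\}}\theta^n$, where $\theta$ runs over the smooth forms in $\alpha$.
\end{enumerate}
\end{corollary}

\paragraph{Representatives of constant rank.}
These statements rest on the following theorem, which assumes nothing about volumes.

\begin{theorem}\label{thm:rank}
Suppose that $(X,\omega)$ satisfies \eqref{eq:C} and that $\alpha$ is pseudoeffective. For all large enough $t$, the class $\alpha+t\{\gamma\}$ contains a smooth semipositive form of constant rank.
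\end{theorem}

If the bisectional curvature is nonnegative we may take $\gamma=0$. The pseudoeffective, nef and semipositive cones then coincide. The equality of the first two was known \cite{Dem94}.

We prove Theorem~\ref{thm:rank} by running the flow
\[
\partial_t\beta=\gamma+\ddc\log(1+\tr_\omega\beta)
\]
on closed $(1,1)$-forms. It is parabolic as soon as $\tr_\omega\beta>-1$. We can therefore start from slightly negative closed forms, without adding a multiple of $\omega$ to them.

Several ingredients have well-known precedents. Ni and Tam \cite{NT03} used the linear heat equation to smooth plurisubharmonic functions on K\"ahler manifolds of nonnegative bisectional curvature. Our pointwise computation is a variant of the Aubin--Yau inequality \cite{Yau78}. The smoothing estimate is adapted from the K\"ahler--Ricci flow \cite{ST17,GZ17}. Constant rank theorems go back to \cite{CF85}; see \cite{GLZ09} for a complex version, and \cite{Ust19} for the propagation of positivity along a Hermitian curvature flow.

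\paragraph{What remains open.}
As our method produces K\"ahler metrics, it cannot reach the general conjectures in its present form. One would have to allow singular metrics on $T_X$ in \eqref{eq:C}. We also do not know whether Theorem~\ref{thm:main} holds when $T_X$ or $T_X^*$ is merely nef.

\section{Conventions and preliminaries}

We set $\ddc=\mathrm i\partial\bar\partial$ and write $\omega=\mathrm i g_{j\bar k}\,dz^j\wedge d\bar z^k$. For a real form $\beta=\mathrm i\beta_{j\bar k}\,dz^j\wedge d\bar z^k$ we put $\beta(\xi)=\beta_{j\bar k}\xi^j\bar\xi^k$ and $\tr\beta=g^{j\bar k}\beta_{j\bar k}$. The Laplacian is $\Delta u=\tr\ddc u$.

\paragraph{Curvature.}
The Chern curvature is
\[
R_{p\bar qj\bar k}=-\partial_p\partial_{\bar q}g_{j\bar k}+g^{l\bar m}\,\partial_pg_{j\bar m}\,\partial_{\bar q}g_{l\bar k}.
\]
Its trace in the last two indices is the closed form $\Ric=-\ddc\log\det g$.

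\begin{lemma}\label{lem:examples}
Condition \eqref{eq:C} holds for some closed $\gamma\geq0$ if and only if $R(\xi,\eta)\leq\gamma'(\xi)|\eta|^2$ for some closed $\gamma'\geq0$. It is inherited by products and by compact submanifolds. Compact K\"ahler manifolds and compact homogeneous manifolds carry metrics satisfying it.
\end{lemma}

\begin{proof}
For fixed $\xi$, the Hermitian form $R(\xi,\cdot)$ has trace $\Ric(\xi)$. If all its eigenvalues are at least $-\gamma(\xi)$, then $\gamma'=\Ric+n\gamma$ is semipositive, and all eigenvalues are at most $\gamma'(\xi)$. For the converse take $\gamma=n\gamma'-\Ric$.

The claim on products is clear. Upper bounds pass to submanifolds because curvature decreases in holomorphic subbundles. For a K\"ahler metric, take $\gamma$ to be a large multiple of $\omega$. The tangent bundle of a homogeneous manifold is a quotient of a trivial bundle, and the quotient metric has $R\geq0$.
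\end{proof}

Fix a finite cover of $X$ by relatively compact subsets of coordinate charts. Given a real $(1,1)$-form $S$ and $x\in X$, we call coordinates \emph{adapted to $S$ at $x$} if they come from one of these charts by an affine change, and at $x$ we have $g_{j\bar k}=\delta_{jk}$ and $S_{j\bar k}=\lambda_j\delta_{jk}$. In such coordinates the first and second derivatives of $g$ at $x$ are bounded in terms of $(X,\omega)$.

If $H$ is a positive Hermitian matrix function, diagonal at $x$ with entries $h_j$, then differentiating its inverse twice gives, at $x$,
\begin{equation}\label{eq:inverse}
\partial_k\partial_{\bar k}H^{p\bar p}=\frac1{h_p^2}\Big(-\partial_k\partial_{\bar k}H_{p\bar p}+\sum_j\frac{|\partial_kH_{p\bar j}|^2+|\partial_kH_{j\bar p}|^2}{h_j}\Big).
\end{equation}
From here on, all sums are written explicitly.

\paragraph{Regularization and integrability.}
We need the following consequence of \cite[Theorem~4.1]{Dem94}.

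\begin{theorem}[Demailly]\label{thm:demailly}
Suppose that the inequality \eqref{eq:C} holds for a continuous form $\gamma\geq0$. Let $\theta_0$ be a smooth form in a pseudoeffective class. Then there are a constant $c\geq0$, smooth functions $\psi_j$, and positive numbers $\varepsilon_j\to0$ such that
\[
\theta_0+\ddc\psi_j\geq-c\gamma-\varepsilon_j\omega.
\]
\end{theorem}

We also use uniform exponential integrability: for every $B>0$ there are $\kappa,C>0$ such that
\begin{equation}\label{eq:skoda}
\int_Xe^{-\kappa\psi}\,\omega^n\leq C\qquad\text{whenever }\ddc\psi\geq-B\omega\text{ and }\sup_X\psi=0.
\end{equation}
This follows from the $L^1$-compactness of such functions and \cite[Theorem~4.4.5]{Hor90}, neither of which requires $\omega$ to be closed. For the parabolic maximum principles and the Krylov--Safonov and Schauder estimates we refer to \cite{Lie96}.

\section{A smoothing flow for closed forms}

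In this section $(X,\omega)$ and $\gamma$ satisfy \eqref{eq:C}.

\paragraph{Definition of the flow.}
Let $\theta$ be a smooth closed real $(1,1)$-form. We consider the equation
\begin{equation}\label{eq:flow}
\partial_t\varphi_t=\log(1+f_t),\qquad\text{where }\beta_t=\theta+t\gamma+\ddc\varphi_t\text{ and }f_t=\tr\beta_t.
\end{equation}
The forms $\beta_t$ are closed, because $\gamma$ is, and they satisfy
\begin{equation}\label{eq:formflow}
\partial_t\beta_t=\gamma+\ddc\log(1+f_t).
\end{equation}
We denote the linearized operator by $P=\partial_t-(1+f_t)^{-1}\Delta$.

\begin{lemma}\label{lem:exist}
If $\varphi_0$ is smooth and $1+f_0\geq1/2$, then \eqref{eq:flow} has a smooth solution on $X\times[0,\infty)$, and $1+f_t\geq1/2$. For $0\leq a<t$ we have
\begin{equation}\label{eq:smoothing}
\log(1+f_t)\leq1+\frac{\varphi_t-\varphi_a}{t-a}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the quasilinear parabolic equation
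\begin{equation}\label{eq:u}
\partial_tu=e^{-u}(\Delta u+\tr\gamma),\qquad u_0=\log(1+f_0).
\end{equation}
It has a smooth solution for a short time. Since $\tr\gamma\geq0$, the maximum principle gives
\[
1/2\leq e^{u_t}\leq\max_Xe^{u_0}+t\max_X\tr\gamma.
\]
So the equation is uniformly parabolic on bounded time intervals. The Krylov--Safonov and Schauder estimates then extend the solution to all times. Put $\varphi_t=\varphi_0+\int_0^tu_s\,ds$. The functions $e^{u_t}$ and $1+f_t$ agree at $t=0$ and have the same time derivative. Hence they are equal, and $\varphi_t$ solves \eqref{eq:flow}.

The function $H=(t-a)u_t-(\varphi_t-\varphi_a)$ vanishes at $t=a$, and
\[
PH=\frac{(t-a)\tr\gamma+\Delta(\varphi_t-\varphi_a)}{1+f_t}=\frac{f_t-f_a}{1+f_t}\leq1.
\]
Thus $H\leq t-a$, which is \eqref{eq:smoothing}.
\end{proof}

\paragraph{A pointwise inequality.}
Let $S$ be a smooth positive $(1,1)$-form. In coordinates adapted to $S$ at $x$, set
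\[
K_p=\sum_k\partial_k\partial_{\bar k}S_{p\bar p}-\sum_{j,k}\frac{|\partial_kS_{p\bar j}|^2}{\lambda_j}.
\]
Differentiating the determinant, and using \eqref{eq:inverse}, we find at $x$
\begin{align}
\Delta\log\det S&=\sum_p\frac{K_p}{\lambda_p},\label{eq:logdet}\\
\Delta\log S^{p\bar p}&=-\frac{K_p}{\lambda_p}+\sum_{j\neq p}\sum_k\frac{|\partial_kS_{j\bar p}|^2}{\lambda_p\lambda_j}\geq-\frac{K_p}{\lambda_p}.\label{eq:loginv}
\end{align}
In the next lemma it is essential that the error is $O(\delta)$, however large $\beta$ and its derivatives are.

\begin{lemma}\label{lem:key}
Let $\beta$ be a smooth closed real $(1,1)$-form and $f=\tr\beta$. Suppose that $0<\delta\leq1/(2n)$ and $S=\beta+\delta\omega>0$. In coordinates adapted to $S$ at $x$, we have at $x$, for every $p$,
\[
(1+f)\big(\gamma+\ddc\log(1+f)\big)_{p\bar p}\geq K_p-C\delta,
\]
where $C$ depends only on $(X,\omega)$.
\end{lemma}

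\begin{proof}
Since $\tr S=f+n\delta$, we have
\begin{equation}\label{eq:trace}
1+f\geq\frac12+\sum_j\lambda_j.
\end{equation}
Fix $p$, and put $b_{jk}=\partial_pg^{j\bar k}=-\partial_pg_{k\bar j}$ and $Y_{jk}=\partial_{\bar k}S_{j\bar p}$ at $x$. By \eqref{eq:inverse},
\[
\partial_p\partial_{\bar p}g^{j\bar j}=R_{p\bar pj\bar j}+\sum_k|b_{jk}|^2.
\]
As $S-\delta\omega$ is closed,
\[
\partial_{\bar p}S_{j\bar k}=Y_{jk}+O(\delta),\qquad
\partial_p\partial_{\bar p}S_{k\bar k}=\partial_k\partial_{\bar k}S_{p\bar p}+O(\delta).
\]
The errors here are $\delta$ times derivatives of $g$. We differentiate $f=\sum_{j,k}g^{j\bar k}S_{j\bar k}-n\delta$ twice and insert these identities:
\begin{align*}
\partial_p\partial_{\bar p}f
&=\sum_k\partial_k\partial_{\bar k}S_{p\bar p}+\sum_{j,k}\big(2\operatorname{Re}(b_{jk}Y_{jk})+\lambda_j|b_{jk}|^2\big)+\sum_j\lambda_jR_{p\bar pj\bar j}+O(\delta)\\
&=K_p+Q+\sum_j\lambda_jR_{p\bar pj\bar j}+O(\delta),
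\qquad Q=\sum_{j,k}\frac{|Y_{jk}+\lambda_j\bar b_{jk}|^2}{\lambda_j}.
\end{align*}
The second equality uses $|Y_{jk}|=|\partial_kS_{p\bar j}|$. Differentiating once gives
\[
\partial_{\bar p}f=\sum_j(Y_{jj}+\lambda_j\bar b_{jj})+O(\delta).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:trace},
\[
|\partial_pf|^2\leq\Big(\sum_j\lambda_j+\frac12\Big)(Q+C\delta^2)\leq(1+f)(Q+C\delta^2).
\]
Also, \eqref{eq:C} and \eqref{eq:trace} give $\sum_j\lambda_jR_{p\bar pj\bar j}\geq-(1+f)\gamma_{p\bar p}$. Therefore
\[
(1+f)\,\partial_p\partial_{\bar p}\log(1+f)=\partial_p\partial_{\bar p}f-\frac{|\partial_pf|^2}{1+f}\geq K_p-(1+f)\gamma_{p\bar p}-C\delta.\qedhere
\]
\end{proof}

\paragraph{Positivity and smoothing.}
We first show that a small negative part stays small along the flow.

\begin{proposition}\label{prop:positive}
There is $M>0$, depending only on $(X,\omega)$, with the following property. If $\beta_0\geq-\varepsilon\omega$, where $\varepsilon,\tau>0$ and $2\varepsilon e^{M\tau}\leq1/(2n)$, then $\beta_t\geq-2\varepsilon e^{Mt}\omega$ for $t\in[0,\tau]$.
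\end{proposition}

\begin{proof}
Lemma~\ref{lem:exist} applies, since $f_0\geq-n\varepsilon\geq-1/4$. Put $\delta(t)=2\varepsilon e^{Mt}$ and $S=\beta_t+\delta(t)\omega$. We claim that $S>\frac14\delta(t)\omega$ on $X\times[0,\tau]$. This is true at $t=0$.

Suppose that it first fails at $(x,t_*)$. Choose coordinates adapted to $S$ at this point, with $\lambda_1=\delta(t_*)/4$. The function
\[
q=\delta(t)\,\frac{S^{1\bar1}}{g^{1\bar1}}=\delta(t)\,\frac{|dz^1|_S^2}{|dz^1|_\omega^2}
\]
is at most $4$ near $x$ for $t\leq t_*$, and it equals $4$ at $(x,t_*)$. So $\Delta\log q\leq0$ and $\partial_t\log q\geq0$ there.

The first inequality and \eqref{eq:loginv} give $K_1\geq-C\lambda_1$. By Lemma~\ref{lem:key}, \eqref{eq:formflow} and $1+f_t\geq1/2$, we get $\partial_t\beta_{1\bar1}\geq-C_1\delta$, with $C_1>0$ depending only on $(X,\omega)$. The second inequality now yields
\[
0\leq M-\frac{\partial_t\beta_{1\bar1}+M\delta}{\lambda_1}\leq4C_1-3M.
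\]
This is impossible for $M=2C_1$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $\alpha$ be pseudoeffective. There are $c,t_1\geq0$ and a smooth family of forms $\beta_t\in\alpha+(c+t)\{\gamma\}$, for $t>t_1$, that are semipositive and satisfy \eqref{eq:formflow}.
\end{proposition}

\begin{proof}
Take $\theta_0\in\alpha$ and $c,\psi_j,\varepsilon_j$ as in Theorem~\ref{thm:demailly}. We may assume that $\sup_X\psi_j=0$ and $n\varepsilon_j\leq1/2$. Put $\theta=\theta_0+c\gamma$, and let $\varphi^j_t$ solve \eqref{eq:flow} with $\varphi_0^j=\psi_j$. Write $\beta^j_t$ and $f^j_t$ for the corresponding forms and traces.

The $\psi_j$ satisfy \eqref{eq:skoda} for a fixed $\kappa$. Set $t_1=(n+1)/\kappa$ and fix $\tau>t_1$. The constants below are independent of $j$.

From $-\log2\leq\partial_t\varphi_t^j\leq\Delta\varphi_t^j+\tr(\theta+t\gamma)$ and the maximum principle, we obtain
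\begin{equation}\label{eq:C0}
\psi_j-C\leq\varphi_t^j\leq C\qquad\text{for }0\leq t\leq\tau.
\end{equation}
Then \eqref{eq:smoothing} with $a=0$ gives $1/2\leq1+f^j_{t_1}\leq Ce^{-\psi_j/t_1}$. By the choice of $t_1$, the functions $\Delta\varphi^j_{t_1}$ are bounded in $L^{n+1}$. So are the $\varphi^j_{t_1}$, by \eqref{eq:C0} and \eqref{eq:skoda}. The elliptic $W^{2,n+1}$ estimate and the Sobolev embedding in real dimension $2n$ show that $|\varphi^j_{t_1}|\leq C$. It follows that $|\varphi^j_t|\leq C$ for $t\in[t_1,\tau]$.

Next we apply \eqref{eq:smoothing} with $a=t_1$. It shows that $u^j=\log(1+f^j_t)$ is uniformly bounded on compact subsets of $X\times(t_1,\tau]$. On such sets \eqref{eq:u} is uniformly parabolic, so the interior Krylov--Safonov and Schauder estimates bound all derivatives of $u^j$. The identities
\[
\partial_t\varphi^j=u^j,\qquad\Delta\varphi^j=e^{u^j}-1-\tr(\theta+t\gamma)
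\]
then bound all derivatives of $\varphi^j$.

Since $\tau$ is arbitrary, a subsequence converges in $C^\infty_{\mathrm{loc}}(X\times(t_1,\infty))$ to a solution of \eqref{eq:flow}. For fixed $t$ and large $j$, Proposition~\ref{prop:positive} gives $\beta_t^j\geq-2\varepsilon_je^{Mt}\omega$. Hence the limit forms are semipositive.
\end{proof}

\paragraph{Constancy of the rank.}
The idea of the next proof is that the rank itself is a supersolution for $P$.

\begin{proposition}\label{prop:rank}
Let $\beta_t$, for $t>t_1$, be a smooth family of closed semipositive forms satisfying \eqref{eq:formflow}. Then each $\beta_t$ has constant rank on $X$.
\end{proposition}

\begin{proof}
Let $\mu_1\geq\dots\geq\mu_n\geq0$ be the eigenvalues of $\beta_t$ relative to $\omega$. Let $r(x,t)$ be its rank, and put $m(t)=\min_Xr(\cdot,t)$. For $0<\delta\leq1/(2n)$ define
\[
v_\delta=n+\frac1{|\log\delta|}\log\frac{(\beta_t+\delta\omega)^n}{\omega^n}=\sum_i\Big(1+\frac{\log(\mu_i+\delta)}{|\log\delta|}\Big).
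\]
Each summand is nonnegative. It vanishes if $\mu_i=0$, and otherwise tends to $1$ as $\delta\to0$. Thus $v_\delta\to r$ pointwise.

Apply Lemma~\ref{lem:key} to $S=\beta_t+\delta\omega$, divide by $\lambda_p\geq\delta$, and sum over $p$. With \eqref{eq:formflow} and \eqref{eq:logdet} this gives
\[
(1+f_t)\,\partial_t\log\det S\geq\Delta\log\det S-C.
\]
Since $f_t\geq0$, we conclude that
\begin{equation}\label{eq:super}
Pv_\delta\geq-C/|\log\delta|,
\end{equation}
with $C$ independent of $\delta$.

We claim that $m(b)\geq m(a)$ for $t_1<a<b$, with strict inequality if $r(\cdot,a)$ is not constant. The set $U=\{r(\cdot,a)>m(a)\}$ is open. Choose a smooth function $\chi_a\colon X\to[0,1]$ with compact support in $U$, not identically zero if $U\neq\varnothing$. At time $a$, the first $m(a)$ eigenvalues are bounded away from zero on $X$, and the next one is bounded away from zero on the support of $\chi_a$. Hence
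\[
v_\delta(\cdot,a)\geq m(a)+\chi_a-o(1)
\]
uniformly as $\delta\to0$. Let $\chi_t$ solve the linear equation $P\chi=0$ on $X\times[a,b]$ with initial value $\chi_a$. Using \eqref{eq:super} and the maximum principle, and letting $\delta\to0$, we get
\[
r(\cdot,b)\geq m(a)+\chi_b.
\]
We have $\chi_b\geq0$. If $U\neq\varnothing$, then $\chi_b>0$ everywhere by the strong maximum principle. This proves the claim.

Suppose now that $r(x,b)>m(b)$ for some $(x,b)$. The rank is lower semicontinuous, so $r(x,a)>m(b)\geq m(a)$ for all $a<b$ close to $b$. By the claim, $m$ is then strictly increasing on an interval. This is impossible, since $m$ takes values in $\{0,\dots,n\}$.
\end{proof}

Theorem~\ref{thm:rank} follows from Propositions~\ref{prop:limit} and~\ref{prop:rank}.

\section{Applications to K\"ahler currents and volumes}

To pass from a current to its class, we use the following standard consequence of Bedford--Taylor theory.

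\begin{lemma}\label{lem:ac}
Let $\beta\geq0$ be a smooth closed form, and let $T=\beta+\ddc\varphi$ be a positive current with $\int_XT_{\ac}^n>0$. Then $\int_X\beta^n>0$.
\end{lemma}

\begin{proof}
The function $\psi=\log(1+e^\varphi)$ is bounded. Locally write $\beta=\ddc\rho$ with $\rho$ smooth, and let $w_\varepsilon$ be the standard mollifications of the psh function $\rho+\varphi$. The smooth psh functions $h_\varepsilon=\log(e^\rho+e^{w_\varepsilon})$ decrease to $\rho+\psi$, and
\[
\ddc h_\varepsilon\geq\frac{e^{w_\varepsilon}}{e^\rho+e^{w_\varepsilon}}\,\ddc w_\varepsilon.
\]
By the monotone convergence theorem of \cite{BT82}, $(\ddc h_\varepsilon)^n\to(\beta+\ddc\psi)^n$ weakly. By Lebesgue's differentiation theorem, $\ddc w_\varepsilon\to T_{\ac}$ almost everywhere. Fatou's lemma gives
\[
(\beta+\ddc\psi)^n\geq\Big(\frac{e^\varphi}{1+e^\varphi}\Big)^nT_{\ac}^n.
\]
The right side has positive mass, as $\varphi>-\infty$ almost everywhere. The left side has mass $\int_X\beta^n$ by Stokes' theorem, since $\beta$ is closed and $\psi$ is bounded.
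\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii) and (iii).

Assume (ii). The polynomial $\int_X(s_1\alpha_1+\dots+s_n\alpha_n)^n$ is not identically zero, so it is nonzero at a point where all $s_i>0$. This gives a pseudoeffective class $\alpha$ with $\int_X\alpha^n\neq0$. The polynomial $t\mapsto\int_X(\alpha+t\{\gamma\})^n$ is then nonzero for all large $t$. For such $t$, Theorem~\ref{thm:rank} provides a smooth closed form $\beta\geq0$ of constant rank with $\int_X\beta^n\neq0$. The rank must be $n$, so $\beta$ is a K\"ahler form.

Assume (iii). For large $t$, Theorem~\ref{thm:rank} gives a smooth form $\beta\geq0$ of constant rank in the class of $T+t\gamma$. Lemma~\ref{lem:ac}, applied to $T+t\gamma$, shows that $\int_X\beta^n>0$. Again $\beta$ is a K\"ahler form.

For the last assertion, $X$ is K\"ahler in both cases by what we have just proved. On a compact K\"ahler manifold, a nef class of positive top self-intersection is big by \cite[Theorem~0.5]{DP04}. The class of a closed positive current with $\int_XT_{\ac}^n>0$ is big by \cite{Bou02}.
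\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morse}]
If $X$ is K\"ahler, then (i) is Tosatti's theorem \cite{Tos26} and (ii) is proved in \cite{KT19}.

Suppose that $X$ is not K\"ahler. By Theorem~\ref{thm:main}, every product of $n$ nef classes vanishes. So $V=0$, and there is nothing to prove in (i). The left side of (ii) is zero as well. Take a smooth semipositive form $\beta\in\alpha+t\{\gamma\}$ of constant rank, with $t\geq0$. Its rank is less than $n$. Hence $\theta=\beta-t\gamma\in\alpha$ is nowhere positive definite, and $\theta^n=0$ on $\{\theta\geq0\}$. So the infimum in (ii) is zero.
\end{proof}

\end{document}
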